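\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\half}{\lfloor n/2 \rfloor}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CPSS}{\hat{S}_{n,\tau}^{\mathrm{CPSS}}}

\begin{document}

\title{Error control for Stability Selection: A short proof by a supporting line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{SS2013} bounded the expected number of low selection probability variables retained by Complementary Pairs Stability Selection, and showed that unimodality improves the bound by a factor of about two or more. They obtained the improvement by classifying the solutions of an extremal problem and then solving a family of linear programs. We prove the same theorem, with the same constants and over its full range of parameters, by placing one straight line beneath a sequence of tail probabilities and summing an arithmetic progression. The proof is self-contained and uses unimodality once.
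\end{abstract}

\section{Introduction}

Stability Selection \citep{MB2010} runs a variable selection procedure on many half-samples of the data and keeps the variables that appear often. Much of its appeal lies in finite-sample error bounds, which tell the user how often is often enough. For the version in which the half-samples come in disjoint pairs, known as Complementary Pairs Stability Selection (CPSS), \citet{SS2013} proved two such theorems. The first holds for every base procedure and follows in a few lines from Markov's inequality. The second, which is our subject, gives much better error control when a certain selection frequency has a unimodal distribution.

The proof of the second theorem is considerably longer. It rests on a Markov inequality for unimodal distributions on a finite lattice, reached in four stages (Lemma~6, Propositions~7 and~8, and Theorem~9 in the arXiv version). Compactness gives a distribution with the largest tail probability. A comparison of means is established for sequences that cross once. A perturbation and four rearrangements then determine the possible shapes of a maximiser. Finally, these shapes are optimised by linear programming and calculus, and the resulting values are compared.

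In this paper we bound the given distribution directly. The argument has the following features:
\begin{enumerate}[(i)]
\item The four stages are replaced by one explicitly defined line lying below the tail probabilities. Both branches of the constant in the theorem come from summing along this line, and one factorisation handles the range of validity.
\item The mode is never located. All we use is that a unimodal sequence cannot rise after it has strictly fallen.
\item Nothing is lost in the hypotheses or the constants, and the lower restriction on the threshold can be slightly relaxed.
\end{enumerate}
Section~\ref{Sec:CPSS} fixes notation, Section~\ref{Sec:Theory} states the two theorems and explains the idea, and the Appendix contains complete proofs. The reduction from CPSS to a tail bound, and with it the proof of the first theorem, is that of \citet{SS2013}, who built on \citet{MB2010}; our contribution is the proof of the tail bound. We do not treat their numerically computed bounds under $r$-concavity.

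Replacing a convex tail or quantile function by a tangent is a classical route to Gauss's inequality. See \citet{Pukelsheim1994}, who also presents the Vysochanski\u{\i}--Petunin extension to an arbitrary mode, in which, as here, two competing bounds appear. Piecewise linear comparisons for unimodal distributions are also used in risk theory \citep{BKV2020}. For decreasing densities, \citet{Huber2019} halves Markov's bound by averaging the tail over a window centred at the threshold, and our sum~\eqref{eq:sum} is a lattice form of that average. \citet{Huber2021} treats decreasing mass functions by an extremal argument, and \citet[Theorem~2(iii)]{BW2024} give the analogue of Theorem~\ref{thm:Markov} below for unimodal densities on $[0,\infty)$. The CPSS bound needs a lattice, an unknown mode and a bounded range together, which these results do not supply. Later work on Stability Selection invokes the unimodal bound \citep{HBG2015,NZM2026}, carries over its original proof \citep{FB2022}, or analyses a different selection rule under other conditions \citep{MM2024}. We know of no earlier alternative proof of the full theorem.

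\section{Complementary pairs and selection probabilities}
\label{Sec:CPSS}

Let $Z_1,\ldots,Z_n$ be independent and identically distributed, with $n \geq 2$. A base procedure $\hat{S}_{\half}$ maps $\half$ observations to a subset of the variables $\{1,\ldots,p\}$. For $A \subset \{1,\ldots,n\}$ of size $\half$, let $\hat{S}(A)$ be its output on $(Z_i)_{i \in A}$. The \emph{selection probability} of variable $k$ is $p_k := \Prob(k \in \hat{S}_{\half})$, and for $\theta \in [0,1]$ we set
\[
L_\theta := \{k : p_k \leq \theta\}, \qquad H_\theta := \{k : p_k > \theta\}.
\]

\begin{defn}[CPSS; \citealp{SS2013}]
Independently of the data, draw $B$ independent pairs $(A_{2j-1},A_{2j})$, each consisting of two disjoint subsets of $\{1,\ldots,n\}$ of size $\half$. Let $I_j(k)$ be the indicator of the event $\{k \in \hat{S}(A_j)\}$, and put
\[
\hat{\Pi}_B(k) := \frac{1}{2B}\sum_{j=1}^{2B} I_j(k), \qquad \tilde{\Pi}_B(k) := \frac{1}{B}\sum_{j=1}^{B} I_{2j-1}(k)I_{2j}(k).
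\]
At threshold $\tau \in [0,1]$, CPSS selects $\CPSS := \{k : \hat{\Pi}_B(k) \geq \tau\}$.
\end{defn}

A distribution on $\{0,1,\ldots,B\}$, or on $\{0,\frac{1}{B},\ldots,1\}$, is \emph{unimodal} if its successive masses satisfy $f_0 \leq \cdots \leq f_M \geq \cdots \geq f_B$ for some $M \in \{0,\ldots,B\}$.

\section{Theoretical results}
\label{Sec:Theory}

\subsection{Bounds without shape restrictions}

We begin with the result that places no condition on the base procedure.

\begin{thm}[\citealp{SS2013}, Theorem~1]
\label{thm:Worst}
Let $\theta \in [0,1]$.
\begin{enumerate}[(i)]
\item For $\tau \in (\frac12,1]$,
\[
\E|\CPSS \cap L_\theta| \leq \frac{\theta}{2\tau-1}\,\E|\hat{S}_{\half} \cap L_\theta|.
\]
\item For $\tau \in [0,\frac12)$,
\[
\E|H_\theta \setminus \CPSS| \leq \frac{1-\theta}{1-2\tau}\,\E|H_\theta \setminus \hat{S}_{\half}|.
\]
\end{enumerate}
\end{thm}

\subsection{The bound under unimodality}

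The main theorem reduces the factor $1/(2\tau-1)$ in Theorem~\ref{thm:Worst}(i).

\begin{thm}[\citealp{SS2013}, Theorem~2]
\label{thm:Unimodal}
Let $0 \leq \theta \leq 1/\sqrt{3}$, let $\tau = \frac12 + \frac{m}{2B}$ with $m \in \{2,\ldots,B\}$, and assume that $\tilde{\Pi}_B(k)$ has a unimodal distribution whenever $k \in L_\theta$. Then
\[
\E|\CPSS \cap L_\theta| \leq C(\tau,B)\,\theta\,\E|\hat{S}_{\half} \cap L_\theta|,
\]
where
\[
C(\tau,B) = \begin{cases}
\dfrac{1}{2\bigl(2\tau - 1 - \frac{1}{2B}\bigr)} & \text{if } \min\bigl(\frac12 + \theta^2,\ \frac12 + \frac{1}{2B} + \frac34\theta^2\bigr) < \tau \leq \frac34, \\[3ex]
\dfrac{4\bigl(1 - \tau + \frac{1}{2B}\bigr)}{1 + \frac{1}{B}} & \text{if } \frac34 < \tau \leq 1.
\end{cases}
\]
\end{thm}

To see the idea, plot the tail probabilities $T_i = \Prob(X \geq i)$ of $X = B\tilde{\Pi}_B(k)$. Their sum over $i \geq 1$ is the mean, and we wish to bound $T_m$. Markov's inequality records that the points to the left of $m$ lie on or above the horizontal line through $(m,T_m)$. Rotate this line about $(m,T_m)$, raising its left end, until it meets one of those points. If it meets $(0,1)$, then the plot lies above a large trapezium, so the mean is large. Otherwise the plot bends upwards at the point of contact. The masses must then have begun to fall, so the line stays beneath the plot to the right of $m$ as well. Theorem~\ref{thm:Markov} in the Appendix is the result of summing along the line in each case.

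The proof uses the lower restriction on $\tau$ only through the inequality $3B\theta^2 \leq 2m-1$. The first branch of Theorem~\ref{thm:Unimodal} therefore holds under the weaker requirement $\frac12 + \frac{1}{4B} + \frac34\theta^2 \leq \tau \leq \frac34$.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:Worst}}

Both theorems use the following reduction.

\begin{lemma}
\label{lemma:reduce}
For every $k$ we have $\E\tilde{\Pi}_B(k) = p_k^2$ and $\tilde{\Pi}_B(k) \geq 2\hat{\Pi}_B(k) - 1$. Consequently, if $K \geq 0$ satisfies $\Prob\{\tilde{\Pi}_B(k) \geq 2\tau-1\} \leq Kp_k^2$ for all $k \in L_\theta$, then
\[
\E|\CPSS \cap L_\theta| \leq K\theta\,\E|\hat{S}_{\half} \cap L_\theta|.
\]
\end{lemma}

\begin{proof}
Given the subsets, $I_{2j-1}(k)$ and $I_{2j}(k)$ depend on disjoint parts of the data, so they are independent, each with mean $p_k$. This gives the expectation. The inequality follows by averaging $uv \geq u+v-1$, valid for $u,v \in \{0,1\}$, over the pairs. Hence
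\[
\E|\CPSS \cap L_\theta| \leq \sum_{k \in L_\theta} \Prob\{\tilde{\Pi}_B(k) \geq 2\tau-1\} \leq K\theta \sum_{k \in L_\theta} p_k = K\theta\,\E|\hat{S}_{\half} \cap L_\theta|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Worst}]
(i) By Markov's inequality we may take $K = 1/(2\tau-1)$.

(ii) Apply the first two assertions of the lemma, and Markov's inequality, to the procedure that returns the complement of $\hat{S}_{\half}$. This gives
\[
\Prob(k \notin \CPSS) = \Prob\{1 - \hat{\Pi}_B(k) > 1-\tau\} \leq \frac{(1-p_k)^2}{1-2\tau}.
\]
Now sum over $k \in H_\theta$, where $(1-p_k)^2 \leq (1-\theta)(1-p_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Unimodal}}

The next result is the unimodal Markov inequality of \citet[Theorem~9]{SS2013}, written on the integers and as a single maximum.

\begin{thm}
\label{thm:Markov}
Let $X$ have a unimodal distribution on $\{0,1,\ldots,B\}$ with mean $\mu$. For $m \in \{1,\ldots,B\}$, put
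\[
s := \min(2m-1,B), \qquad c := \frac{2(s+1-m)}{s(s+1)}.
\]
Then
\begin{equation}
\label{eq:max}
\Prob(X \geq m) \leq \max\Bigl\{\frac{2\mu-m+1}{m+1},\ c\mu\Bigr\}.
\end{equation}
If $3\mu \leq s$, the maximum equals $c\mu$.
\end{thm}

\begin{proof}
For integers $i \geq 0$ write $f_i = \Prob(X=i)$ and $T_i = \Prob(X \geq i)$, so that $f_i = T_i - T_{i+1}$ and $\mu = \sum_{i \geq 1} T_i$. Define
\[
h := \min_{0 \leq i < m} \frac{T_i - T_m}{m-i}, \qquad \ell_i := T_m + h(m-i),
\]
and let $a$ be the smallest index attaining the minimum. Thus $T_i \geq \ell_i$ for $0 \leq i \leq m$, and equality first occurs at $i=a$.

If $a=0$, then $\ell_0 = 1$, so
\[
1 + \mu \geq \sum_{i=0}^m \ell_i = \frac{(m+1)(1+T_m)}{2}.
\]
This says that $T_m$ is at most the first term in~\eqref{eq:max}.

If $a \geq 1$, then comparing $T$ with $\ell$ at $a-1$, $a$ and $a+1$ gives $f_{a-1} > h \geq f_a$. By unimodality, $f_i \leq h$ for all $i \geq a$. Hence $T_i = T_m - (f_m + \cdots + f_{i-1}) \geq \ell_i$ for all $i > m$ too, and so
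\begin{equation}
\label{eq:sum}
\mu \geq \sum_{i=1}^s \ell_i = sT_m + \frac{s(2m-1-s)}{2}\,h.
\end{equation}
When $s = 2m-1$, the right-hand side is $sT_m = T_m/c$. When $s = B < 2m-1$, the inequality $\ell_{B+1} \leq T_{B+1} = 0$ gives $h \geq T_m/(s+1-m)$, so the right-hand side is at least $\frac{s(s+1)}{2(s+1-m)}T_m = T_m/c$. This proves~\eqref{eq:max}.

Finally, if $3\mu \leq s$, then
\[
(m+1)c\mu - (2\mu - m + 1) \geq \Bigl\{(m+1)c - 2 + \frac{3(m-1)}{s}\Bigr\}\mu = \frac{(2m-1-s)(2s+1-m)}{s(s+1)}\,\mu \geq 0,
\]
because $m \leq s \leq 2m-1$.
\end{proof}

For $3\mu \leq s$ the bound $c\mu$ is attained: give weight $2\mu/s$ to the uniform distribution on $\{0,\ldots,s\}$ and put the remaining weight at zero.

\begin{proof}[Proof of Theorem~\ref{thm:Unimodal}]
For $k \in L_\theta$, apply Theorem~\ref{thm:Markov} to $X = B\tilde{\Pi}_B(k)$, with $m = B(2\tau-1)$ and $\mu = Bp_k^2 \leq B\theta^2$.

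If $\tau \leq \frac34$, then $s = 2m-1$ and $Bc = B/(2m-1) = C(\tau,B)$. The lower restriction on $\tau$ reads $3B\theta^2 < \max(3m/2,\,2m-2)$, and this maximum is at most $s$ because $m \geq 2$. If $\tau > \frac34$, then $s = B$ and $Bc = 2(B+1-m)/(B+1) = C(\tau,B)$, while $3B\theta^2 \leq s$ because $\theta^2 \leq \frac13$.

In both cases $3\mu \leq s$, so
\[
\Prob\{\tilde{\Pi}_B(k) \geq 2\tau-1\} = \Prob(X \geq m) \leq c\mu = C(\tau,B)\,p_k^2.
\]
Lemma~\ref{lemma:reduce} with $K = C(\tau,B)$ completes the proof.
\end{proof}

\end{document}
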